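\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\def\dd{\,{\rm d}}
\def\ve{\varepsilon}
\def\EE{\mathbb{E}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bv{\mathbf{v}}
\def\one{\mathbf{1}}
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\def\pf{\noindent{\em Proof.}\ }
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\title{\bf Equality of random binary search trees:\\
a phase change at thirty trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power law
\[
    p_n\sim\frac{(2d-1)!}{(d-1)!^2}\,n^{d-1}\rho^{-n-1}
\]
for the probability $p_n$ that $d$ independent random binary search
trees of size $n$ coincide is shown to hold if and only if $d\le29$.
In this range we give a full asymptotic expansion, whose case $d=2$
is the theorem of Chern, Hwang and Mart\'\i nez. For every $d\ge30$,
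contrary to what had been stated, the constant factor must be replaced
by a nonconstant periodic function of an asymptotically logarithmic
variable. The proofs count sign changes along the solutions of a
nonlinear differential equation and assume nothing about the form of
its singularity.
\end{abstract}

\section{Introduction}

\paragraph{The problem.} Build $d\ge2$ binary search trees (BSTs) from
independent uniform permutations of $n$ keys. They coincide with
probability $p_n$, where $p_0=1$ and
\begin{align}\label{pn}
    p_n=n^{-d}\sum_{0\le j<n}p_jp_{n-1-j}\qquad(n\ge1).
\end{align}
Let $\rho=\rho_d\ge1$ be the radius of convergence of
$P(z):=\sum p_nz^n$. We study the normalized sequence
\[
    g_n:=\frac{p_n\rho^{n+1}}{c_dn^{d-1}},\qquad
    c_d:=\frac{(2d-1)!}{(d-1)!^2}.
\]

\paragraph{Psi-series.} The main theorem of Chern, Hwang and
Mart\'\i nez \cite{CHM}, which builds on \cite{Mar}, concerns $d=2$:
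\begin{align}\label{two}
    p_n\sim\rho^{-n-1}\Bigl(6n+\frac{18}5+\sum_{j\ge6}n^{1-j}
    \sum_{0\le\ell<\lfloor j/6\rfloor}C_{j,\ell}(\log n)^\ell\Bigr).
\end{align}
It is obtained by matching $P$ with a local solution of a differential
equation (DE), given as a series in powers and logarithms. Theorem~2
of \cite{CHM} states an extension to all $d$, according to which
$g_n\to1$. However, the DE has order $d$ and the series used there has
at most two free constants. For $d\ge3$ the matching therefore does
not identify $P$. The missing constants belong to the nonreal roots of
\begin{align}\label{Q}
    Q(s)=2,\qquad Q(s):=\prod_{d\le j<2d}\Bigl(1+\frac sj\Bigr).
\end{align}

\paragraph{Asymptotics of $p_n$.} We determine the exact range to
which \eqref{two} extends. Let $\Lambda$ be the additive semigroup
generated by $1$ and the numbers $-s$, where $s\ne1$ runs over the
roots of \eqref{Q}.

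\begin{thm}\label{thm1}
The sequence $g_n$ converges if and only if $d\le29$. For
$2\le d\le29$ the elements of $\Lambda$ have positive real parts, and
there are polynomials $\Pi_\gamma$ such that, for every $A>0$,
\begin{align}\label{expansion}
    g_n=1+\sum_{\gamma\in\Lambda,\ \Re\gamma\le A}
    \Pi_\gamma(\log n)\,n^{-\gamma}+O(n^{-A}).
\end{align}
\end{thm}
For $d=2$ the proof gives \eqref{two}. For $d=3$ it gives, with real
constants $K,K'$,
\[
    p_n\rho^{n+1}=30n^2+\tfrac{75}2n+\tfrac{1725}{152}
    +Kn^{-9/2}\cos\bigl(\tfrac{\sqrt{71}}2\log n+K'\bigr)+O(n^{-11/2}).
\]

\begin{thm}\label{thm2}
For every $d\ge30$ there is a real-analytic periodic function $\Psi$
with $0<\min\Psi<1<\max\Psi$ such that
\[
    g_n=\Psi(\sigma(\log n))+o(1),
\]
where $\sigma$ is increasing and piecewise linear, with slope tending
to $1$. For all sufficiently large $d$ one has, more precisely,
$g_n=\Psi(\log n)+O(n^{-\delta})$ with $\delta=\delta_d>0$. The least
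period of $\Psi$ tends to $\log2$ as $d\to\infty$.
\end{thm}
Thus $p_n\asymp n^{d-1}\rho^{-n}$ for all $d$, but Theorem~2 of
\cite{CHM} fails at leading order for every $d\ge30$. For finitely
many $d\ge30$ we do not prove that $\sigma$ can be removed.

\paragraph{Related work.} Near $\rho$ our DE is a perturbation of
$f^{(d)}=f^2$. For $f^{(d)}=f^k$, Kozlov \cite{Koz} proved two-sided
power bounds and found solutions that do not follow a power law, for
large $d$ and suitable $k$. Astashova \cite{Ast} gave conditions on the
characteristic roots under which power-law behavior occurs only for a
null set of initial data. Such results do not decide the behavior of
the one solution defined by \eqref{pn}, and this is the main difficulty
for $d\ge30$. Equation \eqref{Q} also governs the phase change in the
limit laws for median-of-$(2d-1)$ quicksort \cite{CH}. There the
critical line is $\Re s=\frac12$, whereas here it is $\Re s=0$.

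Our main external tool is the theory of cyclic feedback systems of
Mallet-Paret and Smith \cite{MPS}. We also use singularity analysis
\cite{FO}, and the circle criterion and harmonic balance of control
theory \cite[Ch.~7]{Kha}.

\paragraph{Outline.} Section~\ref{sec:de} turns \eqref{pn} into a
dynamical system. Section~\ref{sec:small} treats $d\le29$.
Section~\ref{sec:large} shows that for $d\ge30$ the solution stays away
from the power law, and Section~\ref{sec:per} derives the periodicity.
Two computations are placed in the Appendix.

\paragraph{Notations.} We write $C:=(2d-1)!/(d-1)!$ and
$M:=(4d/e)^d/C$. By Stirling's formula $M\le\sqrt2\,e^{1/(24d)}$, so
$M<1.45$ always and $M<1.417$ for $d\ge30$. The random variable $B$ has
density $c_d(t(1-t))^{d-1}$ on $(0,1)$, so that $\EE B^s=1/Q(s)$.

\section{The differential equation near its singularity}
\label{sec:de}

For $x>0$ put $u(x):=\rho P(\rho e^{-x})$, $u_j:=(-1)^ju^{(j)}$ and
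\[
    Y(x):=e^{-x}u(x)=\sum_{t\ge1}y_te^{-tx},\qquad y_t:=p_{t-1}\rho^t.
\]
Then \eqref{pn} becomes $u_d=e^{-x}u^2$ or, in integrated form,
\begin{align}\label{int}
    Y=\rho e^{-x}+\mathcal I[Y^2],\qquad
    \mathcal I[f](x):=\int_x^\infty\frac{(x'-x)^{d-1}}{(d-1)!}
    e^{x'-x}f(x')\dd x'.
\end{align}

\paragraph{A priori bounds.} For $t\ge1$ let
$\phi(t):=\sum_{k\ge1}2^{-k}\log(2^kt-1)$. Then
$2\phi(t)=\log(2t-1)+\phi(2t)$, and
$0\le\phi(t)\le\log(4(t-\frac13))$ by Jensen's inequality.

\begin{lmm}\label{apriori}
We have $\rho\le e^{d\phi(1)}$ and $Y(x)\le MCx^{-d}e^{-x/3}$ for
$x>0$. For each $j\ge0$, $u_j(x)\asymp x^{-d-j}$ on $(0,1]$.
\end{lmm}
\pf Suppose that $Y(x)\ge\beta e^{d\phi(t)-tx}$ for all $x>0$, with
$\beta>0$ and $t\ge1$. By \eqref{int} the same holds with
$(\beta^2,2t)$ in place of $(\beta,t)$. Iteration gives
$\beta\le e^{tx}$ for all $x>0$, so $\beta\le1$. The argument also works
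with any finite $\rho'\le\rho$ in place of $\rho$. Applied to the first
term of $Y$, it gives the bound on $\rho$. Applied to the tangents of
the convex function $\log Y$, it gives
$Y(x)\le\sup_te^{d\phi(t)-tx}\le(4d/ex)^de^{-x/3}$. Also
$u_j(x)=O(x^{-j}u(x/2))=O(x^{-d-j})$.

Suppose that $x^du(x)\to0$ along a sequence $x\to0$. Since
$u_j^2\le uu_{2j}$, we also have $x^{d+j}u_j(x)\to0$ along it. So at
some $x_1$ the values $u_j$, $j<d$, are below the corresponding values
for $f(x)=C(x+x_1)^{-d}$, which solves $(-1)^df^{(d)}=f^2$. By
comparison, $u$ and its derivatives are bounded on $(0,x_1]$. The DE
then continues $u$ analytically past $0$, contradicting Pringsheim's
theorem. Hence $u\asymp x^{-d}$. The other lower bounds follow from
$Axu_1(x)\ge u(x)-u(Ax)$, with $A$ large, and $u_j/u\ge(u_1/u)^j$. \qed

\begin{lmm}\label{sector}
For some $\ve>0$, $u$ continues analytically to
$\{|\Im x|\le\pi,\ \Re x>-\ve|\Im x|\}$, and $u=O(|x|^{-d})$ as $x\to0$
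in this region.
\end{lmm}
\pf Suppose that $|u_j(x_1+it)|\le e^{-a}u_j(x_1+a)$ for $j<d$, where
$x_1,a>0$. The functions $u(x_1+it-\zeta)$ and $e^{-a}u(x_1+a-\zeta)$
of $\zeta$ solve $f^{(d)}=ce^\zeta f^2$ with $c=e^{-x_1-it}$ and
$c=e^{-x_1}$, respectively. So the Taylor series of the second, which
has radius $x_1+a$, majorizes that of the first. The lemma follows if
we can take $x_1=|t|$ and $a=2\ve|t|$ for $0<|t|\le\pi$.

As $u_{j+1}=O(u_j/x)$, it suffices that $|u_j(x+ix)|/u_j(x)$ be bounded
away from $1$ on $(0,\pi]$. This ratio is continuous and less than $1$.
Suppose that it tends to $1$ along a sequence $x\to0$. A subsequential
limit of the measures $x^d\sum_ny_{n+1}\delta_{nx}$ is then carried by
$\{0\}$ and an arithmetic progression. Its Laplace transform at
$\lambda$ is a constant plus an exponentially small term as
$\lambda\to\infty$. But this transform is $\asymp\lambda^{-d}$ by
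Lemma~\ref{apriori}. \qed

\paragraph{A cyclic system.} Put $x=e^{-\tau}$ and
\[
    G_j(\tau):=\frac{(d-1)!}{C(d+j-1)!}\,x^{d+j}u_j(x),\qquad
    \bG:=(G_0,\dots,G_{d-1}).
\]
Then
\begin{align}\label{sys}
    \dot G_j=(d+j)(G_{j+1}-G_j)\quad(0\le j<d),\qquad G_d=e^{-x}G_0^2.
\end{align}
By Lemma~\ref{sector}, $G_0$ is analytic and bounded in a half-strip
$\Re\tau\ge0$, $|\Im\tau|<\frac\pi2+2\ve'$. Let $\mathcal C$ consist of
the rays $\arg y=\pm(\frac\pi2+\ve')$, $|y|\ge1$, joined by the unit arc
through $1$. Cauchy's formula gives, for some $c>0$,
\begin{align}\label{transfer}
    g_n=\frac{(d-1)!}{2\pi i}\int_{\mathcal C,\,|y|\le n}
    e^yy^{-d}G_0(\log n-\log y)\dd y+O(e^{-cn}).
\end{align}

The set $\Omega$ of limit points of $\bG(\tau)$ as $\tau\to\infty$ is a
compact subset of $(0,M]^d$. It is invariant under the system
\begin{align}\label{aut}
    \dot H_j=(d+j)(H_{j+1}-H_j)\quad(0\le j<d),\qquad H_d=H_0^2,
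\end{align}
whose only positive equilibrium is $\one=(1,\dots,1)$. We call the
solutions $\bH$ in $\Omega$ \emph{limit solutions}. For them, each $H_j$
is an average of past values of $H_{j+1}$, and $Q(D)H_0=H_0^2$, where
$D$ denotes differentiation.

\paragraph{Sign changes.} For $\bv\in\mathbb R^d\setminus\{0\}$ let
$N(\bv)$ be the number of sign changes of $\bv$, read cyclically with
zeros deleted. Let $N^+(\bv)$ be the largest number obtainable by
giving signs to the zeros. Both are even, and $N$ is lower
semicontinuous. Call $\bv$ \emph{regular} if $N(\bv)=N^+(\bv)$. Then no
two adjacent entries vanish, and $N$ is constant near $\bv$. We use two
results of \cite{MPS}; for the first see also \cite{Smi}.
\begin{itemize}
\item[(F1)] If $\bv\ne0$ solves $\dot v_j=a_j(\tau)v_j+b_j(\tau)v_{j+1}$
(indices modulo $d$), with continuous coefficients and $b_j>0$, then
$N^+(\bv(\tau'))\le N(\bv(\tau))$ for $\tau<\tau'$.
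\item[(F2)] If the $\alpha$- or $\omega$-limit set of a solution of
\eqref{aut} lying in a compact subset of $(0,\infty)^d$ contains no
equilibrium, then it is a periodic orbit.
\end{itemize}
(F1) applies to differences of positive solutions of \eqref{sys} or of
\eqref{aut}, and to the variational equation of \eqref{aut}. It shows
that $\bv$ is regular at all but finitely many times. If $\bv$ is
almost periodic, then $N(\bv)$ is constant and $\bv$ is always regular.

\begin{lmm}\label{order}
{\rm(a)} If $\bH\ne\tilde\bH$ are limit solutions or the constant
$\one$, then $N(\bH-\tilde\bH)\ge2$ at all times.

{\rm(b)} If $\bH$ is a nonconstant periodic limit solution, then
$(H_j,\dot H_j)$ traces a Jordan curve, and $H_j$ has exactly two
critical points per least period, both nondegenerate.
\end{lmm}
\pf (a) Otherwise, by (F1), we may assume $H_j<\tilde H_j$ for all $j$
at some time. The functions $f=Cx^{-d}H_0$ and
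$\tilde f=Cx^{-d}\tilde H_0$ solve $(-1)^df^{(d)}=f^2$. By comparison,
$f(x)\le\tilde f(x+a)$ for some $a>0$ and all small $x$. But $f$ is
unbounded.

(b) The vectors $\dot\bH$ and $\bH(\cdot+a)-\bH$, with $a$ not a period,
are always regular. So the critical points are nondegenerate and the
curve is simple. It moves to the right in the upper half-plane and to
the left in the lower one. If the local maximum following the global
one were smaller, the curve would spiral inwards and never close. \qed

\paragraph{The threshold.} For $\nu\ge0$ write
$Q(i\nu)=R(\nu)e^{i\theta(\nu)}$. With $\theta_j:=\arctan(\nu/j)$ we have
$\theta=\sum\theta_j$ and $R=\prod\sec\theta_j$. Both functions
increase, and $\theta$ is concave.

\begin{lmm}\label{roots}
The roots of \eqref{Q} are simple. They are $s_0=1$, one root $s_k$
with $\Im s_k\ge0$ and $\sum_j\arg(j+s_k)=2\pi k$ for each
$1\le k\le d/2$, and the conjugates. The numbers $\Re s_k$ are
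distinct. If $d\ge30$, then $\Re s_1>0$. If $d\le29$, then $\Re s_k<0$
for all $k\ge1$, and
\begin{align}\label{gap}
    \theta(\nu)\ge2\pi-0.06\quad\Longrightarrow\quad R(\nu)>2.01.
\end{align}
\end{lmm}
\pf In the upper half-plane $\Im(Q'/Q)<0$. So for $0<2k<d$ the set
$\Im\log Q=2\pi k$ is a curve meeting each horizontal line once. It
starts on $[1-2d,-d]$, where $|Q|<1$, and $|Q|$ increases to infinity
along it. Together with $1$, and $-3d$ for even $d$, this gives $d$
distinct roots. Their real parts differ, apart from conjugation,
because $|Q|$ increases with $|\Im s|$. For $\Re s>-d$ we have
$\Re(Q'/Q)>0$, so the curves move to the right there. Hence $\Re s_k$
has the sign of $2-R(\nu)$ if $\theta(\nu)=2\pi k$, and is negative if
there is no such $\nu$.

For a fixed value of $\theta$, $R$ decreases with $d$. Indeed, the
angles $\arctan(\nu/j)$, $d\le j<2d$, followed by $0$, cross the angles
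$\arctan(\nu'/(j+1))$, $d\le j\le2d$, exactly once if the sums agree.
So the first list majorizes the second, and $\log\sec$ is convex. It
remains to evaluate two products:
\begin{align*}
    d=29:&\quad\theta(9.02)=6.221\ldots<2\pi-0.06,
    &R(9.02)&=2.013\ldots;\\
    d=30:&\quad\theta(9.12)=6.292\ldots>2\pi,
    &R(9.12)&=1.997\ldots.\qed
\end{align*}

\section{Equality of at most twenty-nine trees}\label{sec:small}

\begin{prop}\label{noper}
For $d\le29$ there is no nonconstant periodic limit solution.
\end{prop}
\pf Suppose that $H_0=\sum_lh_le^{il\omega\tau}$ has least period
$T=2\pi/\omega$. The function
\[
    (H_0^2-H_0)\bigl(H_0^2-1-2.45(H_0-1)\bigr)=H_0(H_0-1)^2(H_0-1.45)
\]
has negative mean. By Parseval's identity,
\begin{align}\label{circle}
    \sum_{l\ge1}S(l\omega)|h_l|^2<0,
\end{align}
where
\[
    S:=R^2-3.45R\cos\theta+2.45=(R-1)(R-2.45)+6.9R\sin^2(\theta/2)
    \ge-0.526.
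\]
The function $S$ is negative exactly when $Q(i\nu)$ is inside the
circle with diameter $[1,2.45]$, which lies in $|\arg|<0.44$. For
$\theta\le3\pi/2$ we have $\Re Q(i\nu)\le1$, whence
$S\ge|Q(i\nu)-1|^2\ge4\sin^2(\theta/2)$. Moreover
$\log R\ge\theta^2/(2d)$. It follows that $S\ge0$ everywhere if
$d\le19$, a contradiction. So let $20\le d\le29$. Then $S<0$ forces
$|\delta|<0.44$, where $\delta:=\theta-2\pi$.

\emph{The period is short.} Let $\theta(\nu_1)=2\pi$ and $y:=\nu/\nu_1$.
Since $\theta_j\ge d\theta_d/j$, we have $\theta_d\le\theta/(d\log2)$.
Thus
\begin{align}\label{slope}
    \nu_1\theta'(\nu)\ge\nu_1\theta'(0)\cos^2\theta_d\ge1.4\pi
    \qquad\text{if }\theta(\nu)\le5\pi/2.
\end{align}
We claim that
\begin{align}\label{Xi}
    S(\nu)\ge0.6\,\Xi(\nu),\qquad
    \Xi(\nu):=4.5\sin^2\pi y-\sin^2(\pi y/2).
\end{align}
If $\cos\theta\le0$ or $\theta\ge7\pi/2$, then $S>2.7$. If
$\theta\le\pi/2$, use $\pi y\le\theta/2$ and $S\ge4\sin^2(\theta/2)$.
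If $|\delta|\le\pi/2$, then $R>1.46$ and $S\ge2\delta^2-0.526$, while
\eqref{slope} gives $0.6\,\Xi\le2.85\pi^2(y-1)^2-0.6\le1.5\delta^2-0.6$.
This proves \eqref{Xi}.

Let $a:=\pi/\nu_1$ and suppose that $T\ge3a$. By Lemma~\ref{order}(b),
$f:=H_0(\cdot+a)-H_0$ has two sign changes per period. So the four
numbers $f_i:=(-1)^if(\tau+ia)$, $0\le i\le3$, never have the same
strict sign. Their linear interpolant vanishes at some $t\in[0,3]$, and
the Cauchy--Schwarz inequality gives
\[
    \sum_if_i^2\le\Bigl(\sum_i|i-t|\Bigr)\sum_{i<3}(f_{i+1}-f_i)^2
    \le6\sum_{i<3}(f_{i+1}-f_i)^2.
\]
Averaging over $\tau$ yields $\sum_{l\ge1}\Xi(l\omega)|h_l|^2\ge0$,
contrary to \eqref{circle} and \eqref{Xi}. Hence $\omega>\frac23\nu_1$.

\emph{Harmonic balance.} By \eqref{slope}, $S(l\omega)\ge0$ for $l\ge2$,
so $S(\omega)<0$. This gives $R(\omega)>1.8$ and $(\omega/d)^2<0.3$. As
$1+4t\ge(1+t)^3$ on $[0,0.3]$, we get $R(2\omega)\ge R(\omega)^3$, and
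so $S(l\omega)>16$ for $l\ge2$. With $b:=|h_1|$, \eqref{circle} now
gives $b>0$ and $\sum_{l\ge2}|h_l|^2\le0.033b^2$. The first two Fourier
coefficients of $Q(D)H_0=H_0^2$ read
\[
    h_0=h_0^2+2\sum_{l\ge1}|h_l|^2,\qquad
    (Q(i\omega)-2h_0)h_1=2\sum_{l\ge1}h_{l+1}\bar h_l.
\]
Thus $h_0\le1-2b^2$ and $|Q(i\omega)-2h_0|\le0.37b$. Consequently
\[
    1.8<R(\omega)\le2-4b^2+0.37b<2.009.
\]
In particular $b<0.275$, so $|\sin\delta|\le0.37b/1.8<0.057$ at
$\omega$. This contradicts \eqref{gap}. \qed

\paragraph{Proof of the expansion \eqref{expansion}.} By (F2) and
Proposition~\ref{noper}, the $\alpha$-limit set of every limit solution
contains $\one$. If $\Omega\ne\{\one\}$, there are thus orbit segments
in $\Omega$ that start arbitrarily close to $\one$ and leave a small
fixed ball around it. A limit taken at the exit times is a nonconstant
limit solution that stays in the ball for all negative times. It lies
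on the unstable manifold of $\one$. By Lemma~\ref{roots} this is a
curve, tangent to the positive eigenvector for $s_0=1$. That
contradicts Lemma~\ref{order}(a). Hence $\bG\to\one$.

Adjoining $\dot x=-x$ to \eqref{sys} gives a hyperbolic equilibrium, so
$\eta:=G_0-1$ decays exponentially. It satisfies
\[
    (Q(D)-2)\eta=\eta^2+(e^{-x}-1)(1+\eta)^2.
\]
Suppose that $\eta$ is a finite sum of terms
$\pi_\gamma(\tau)e^{-\gamma\tau}$, with $\gamma\in\Lambda$ and
polynomials $\pi_\gamma$, up to $O(e^{-A\tau})$. Then the right-hand
side is such a sum up to $O(e^{-(A+2\ve)\tau})$, for a fixed small
$\ve>0$. Solving the linear equation gives the same for $\eta$ up to
$O(e^{-(A+\ve)\tau})$, because its decaying homogeneous solutions are
combinations of the $e^{s\tau}$ with $s\ne1$. So $\eta$ has such an
expansion to every order. The remainders are bounded in the half-strip.
By the two-constants theorem, a remainder that is $O(e^{-A\tau})$ on
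the real axis is $O(e^{-cA\Re\tau})$ in a smaller strip, with $c>0$
independent of $A$. We may therefore integrate termwise in
\eqref{transfer}, where $\tau^\ell e^{-\gamma\tau}$ contributes
\[
    \Bigl(-\frac{\partial}{\partial\gamma}\Bigr)^\ell
    \frac{\Gamma(d)}{\Gamma(d-\gamma)}\,n^{-\gamma}.
\]
This proves \eqref{expansion}. \qed

For $d=2$ the roots are $1$ and $-6$. Then $\pi_1=\frac35$ and
$\deg\pi_j\le\lfloor j/6\rfloor$, and the zeros of $1/\Gamma$ give
\eqref{two}. For $d=3$ the roots are $1$ and $(-13\pm i\sqrt{71})/2$,
no logarithms occur, $\pi_1=\frac58$ and $\pi_2=\frac{115}{608}$.

\section{Equality of thirty or more trees}\label{sec:large}

For $d\ge30$ the equilibrium has an unstable oscillating mode, but
$\bG$ might still lie on its stable manifold. To exclude this, we
construct a second solution that does converge, and show that its
difference from $\bG$ has too few sign changes to decay.

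\begin{prop}\label{ref}
For $d\ge30$ there is a positive solution $\bG^*\ne\bG$ of \eqref{sys}
on a half-line such that $\bG^*\to\one$ and $N(\bG-\bG^*)\le2$.
\end{prop}

Define $m\ge0$ by $30+14m\le d\le43+14m$, so that $d\le43(4/3)^m$. Put
\[
    L:=2^{m+4},\qquad r:=(L-\tfrac13)x/d,\qquad h:=2/(3d-1).
\]
Then $hx\le0.0431\cdot2^{-m}r$. Let $x_0$ and $x_1$ correspond to
$r=\frac23$ and $r=1.63$.

\paragraph{Proof of Proposition~\ref{ref}. I. Small sizes.} Balanced
shapes are the most likely BSTs \cite{Fill}. We need a quantitative
form of this. The numbers $\beta_t:=y_te^{-d\phi(t)}$ satisfy
$\beta_1\le1$ and
\begin{align}\label{W}
    \beta_t=\sum_{a+b=t}W(a,b)\beta_a\beta_b,\qquad
    W(a,b):=\prod_{k\ge1}
    \Bigl(1-\frac{(a-b)^2}{(a+b-2^{1-k})^2}\Bigr)^{d2^{-k}}.
\end{align}
By Jensen's inequality,
\[
    W(a,b)\le\bar W(a,b):=\Bigl(1-\frac{(a-b)^2}{(a+b-2/3)^2}\Bigr)^d
    \le\Bigl(\frac{4ab}{(a+b)^2}\Bigr)^d.
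\]
Weight a plane binary tree by the product of $\bar W(a,b)$ over its
internal nodes, where $a,b$ count the leaves of the two subtrees. Then
$\beta_t\le\bar\beta_t$, the total weight of the trees with $t$ leaves.
Perfect trees have weight $1$. Let $A_k(d)$ be the total weight of the
imperfect trees with at most $2^k$ leaves. Each has a node whose
subtrees are perfect and unequal, so
\begin{align}\label{decay}
    A_k(d+1)\le\tfrac89A_k(d).
\end{align}

\begin{lmm}\label{mass}
We have $A_{m+5}(d)\le0.31$, $\sum_{L/2<t<L}\beta_t\le0.085$ and
$\sum_{L<t<2L}\beta_t\le0.2$.
\end{lmm}
\pf For $m=0$ see Appendix A1. For $m\ge1$, induction and \eqref{decay}
give $A:=A_{m+4}(d)\le0.31(8/9)^{14}<0.06$. As $d\ge44$, we have
$\sum_i\bar W(2^i,b)\le1.3$ for every $b$, and the part with
$2^i\le b/2$ is at most $0.006$. Split the trees counted by
$E:=A_{m+5}(d)-A$ at the root, according to whether two, one or none of
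the subtrees are perfect. This gives
\[
    E\le0.012+(2.6A+0.012E)+(A^2+2AE),
\]
so $E\le0.2$. All three bounds follow. \qed

\paragraph{Proof of Proposition~\ref{ref}. II. The second solution.}
Put $w:=1-e^{-hx}$, $w_0:=w(x_0)$, $\xi:=\log(w_0/w)$ and
$Y_0(x):=Ch^d(e^{hx}-1)^{-d}$. For a function $F$ of $\xi$, the
substitution $w(x')=w'=w/B$ in \eqref{int} gives
\begin{align}\label{kappa}
    \mathcal I[Y_0^2F]=Y_0\,\EE[\kappa F(\xi+\log B)],\qquad
    \kappa:=\Bigl(\frac{\delta/2}{\sinh(\delta/2)}\Bigr)^{d-1},\quad
    \delta:=\log\frac{1-w}{1-w'},
\end{align}
with $\kappa:=0$ if $w'\ge1$. Here we used
$\Delta:=w'-w=2\sinh(\delta/2)\sqrt{(1-w)(1-w')}$. The choice of $h$
cancels all powers of $1-w'$.

Let $\xi\ge0$, so that $w<0.03$. Then
\[
    0\le1-\kappa\le\frac d{24}\Delta^2(1.07+2.7\Delta).
\]
For $\Delta\le0.57$ this follows from $1-\kappa\le d\delta^2/24$ and
$\delta^2\le\Delta^2/(0.97(0.97-\Delta))$. For larger $\Delta$ the
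right-hand side exceeds $1$. Now $\Delta=wV$ with $V:=1/B-1$. The
moments $\EE V^k=\Gamma(d+k)\Gamma(d-k)/\Gamma(d)^2$ are at most
$1.146$, $1.358$, $1.723$ for $k=2,3,4$. Since
$dw_0^2/24\le0.00148\cdot3^{-m}$, we obtain
\begin{align}\label{small}
    \EE(1-\kappa)\le0.002\cdot3^{-m}e^{-2\xi},\qquad
    \EE\frac{1-\kappa}B\le0.0044\cdot3^{-m}e^{-2\xi}.
\end{align}

\begin{lmm}\label{eta}
There is a real function $\eta$ on $\mathbb R$, with
$|\eta|\le0.04e^{-\xi}$ and $|\eta(0)|\le0.01$, such that
$F:=1+2\eta+\eta^21_{\xi\ge0}$ satisfies
$1+\eta(\xi)=\EE[\kappa F(\xi+\log B)]$ for $\xi\ge0$. For $\xi<0$,
\[
    |\eta|\le0.007e^{-\xi},\qquad|\eta'|\le0.0135\sqrt d\,e^{-\xi},
    \qquad|\eta''|\le0.026\,d\,e^{-\xi}.
\]
\end{lmm}
\pf We use the Lyapunov--Perron method. Given $\eta$, put
\[
    \mathcal E:=1_{\xi\ge0}\,\EE[(1-\kappa)F(\xi+\log B)],\qquad
    \Phi:=\eta^21_{\xi\ge0}-2\mathcal E,
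\]
and, with sums over the roots of \eqref{Q},
\[
    \chi(\xi):=\sum_{\Re s\le-1}\int_{-\infty}^\xi
    \frac{e^{s(\xi-t)}}{Q'(s)}\Phi(t)\dd t
    -\sum_{\Re s>-1}\int_\xi^\infty\frac{e^{s(\xi-t)}}{Q'(s)}\Phi(t)\dd t.
\]
Then $(Q(D)-2)\chi=\Phi$. If $\eta=\chi-\mathcal E$, then $Q(D)\chi=F-1$.
As $\chi=O(e^{-\xi})$, this means $1+\chi=\EE F(\xi+\log B)$, which is
the required equation.

If $|\Phi|\le e^{-2\xi}1_{\xi\ge0}$, the term of the root $s$ is at most
$\varpi(s)e^{-\xi}/|Q'(s)|$, where $\varpi(s):=1/(1+|1+\Re s|)$. This is
immediate for $\Re s\ge-1$. For $\Re s=-\alpha<-1$ it follows from
$\int_0^\xi e^{-(\alpha-1)(\xi-t)}e^{-t}\dd t\le1/\alpha$, which is
H\"older's inequality with exponents $\alpha/(\alpha-1)$ and $\alpha$.
By Appendix A2, $|\chi|\le5.85(4/3)^me^{-\xi}$ in this case.

Consider the ball $\sup e^\xi|\eta|\le0.04\cdot3^{-m/2}$ of measurable
functions. On it, \eqref{small} gives
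\[
    |\mathcal E|\le0.00236\cdot3^{-m}e^{-2\xi},\qquad
    |\Phi|\le0.00632\cdot3^{-m}e^{-2\xi}.
\]
Since $5.85\cdot0.00632+0.00236<0.04$ and $4/3<\sqrt3$, the map
$\eta\mapsto\chi-\mathcal E$ preserves the ball. Its Lipschitz constant
is at most $5.85(0.08+0.02)+0.01<1$, so it has a fixed point.

For $\xi<0$ the fixed point equals $\sum_{\Re s>-1}a_se^{s\xi}$, where
$|a_s|\le0.0051\cdot3^{-m}\varpi(s)$. Appendix A2 gives
$\sum|a_s|\le0.007$ and $\sum|a_s||s|^2\le0.026d$. The bounds for
$\xi<0$ follow, that for $\eta'$ by Cauchy--Schwarz. Finally,
$|\eta(0)|\le0.007+0.00236$. \qed

For $x\le x_0$ let $Y^*:=Y_0(1+\eta)=\mathcal I[Y_0^2F]$. There
$F=(1+\eta)^2$, so $u^*:=e^xY^*$ solves the same DE as $u$. The
associated solution $\bG^*$ of \eqref{sys} has $G_0^*>0$ and
$G^*_d\to1$. Hence $\bG^*\to\one$. By (F1), it remains to show that
$\bG-\bG^*$ is nonzero and has at most two sign changes at $x_0$.

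\paragraph{Proof of Proposition~\ref{ref}. III. Two profiles.} Let
$q(r):=(re^{1-r})^d$ and $\lambda_t:=(t-\frac13)/(L-\frac13)$. By
Lemma~\ref{apriori},
\begin{align}\label{U}
    U(r):=\frac{x^de^{x/3}}CY=\sum_t\mu_tq(\lambda_tr)\le M,\qquad
    \mu_t:=\frac{M\beta_te^{d\phi(t)}}{(4(t-1/3))^d}\le M\beta_t.
\end{align}
We compare $U$, for $\frac23<r\le1.63$, with
\[
    U^*:=\frac{x^de^{x/3}}CY_0\sqrt F=e^{-\gamma}\sqrt{1+2\eta}=:e^\psi,
    \qquad\gamma:=\frac{hx}6+d\log\frac{\sinh(hx/2)}{hx/2}.
\]

\begin{lmm}\label{bump}
The set of $r\in(\frac23,1.63]$ where $U\ge U^*$ is empty or an
interval. Moreover, $Y(x_0)\le0.813\,Y_0(x_0)$.
\end{lmm}
\pf As a function of $r$, $\gamma$ satisfies $\gamma(0)=0$,
$0\le\gamma'(0)\le0.0072$ and $0\le\gamma''\le0.0067$. Also
$e^{-\xi}\le1.5r$, $|r\xi'|\le1$ and $|r^2\xi''|\le1$. So
Lemma~\ref{eta} gives $U^*\ge0.96$ throughout, and
\begin{align}\label{psi}
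    |r\psi'|\le0.03\sqrt d,\qquad|r^2\psi''|\le0.06d\qquad(r\le1.22).
\end{align}

\emph{The outer ranges.} The ratio $q(\lambda r)/q(\lambda/\lambda_0)$
is monotone in $\lambda$, and $U(1/\lambda_0)\le M$. So the terms of
\eqref{U} with $\lambda_t\ge\lambda_0$ sum to at most $Mq(\lambda_0r)$
if $\lambda_0r\ge1$. The same holds for the terms with
$\lambda_t\le\lambda_0$ if $\lambda_0r\le1$. With Lemma~\ref{mass},
\begin{align*}
    U(r)&\le M(q(r)+q(2r)+0.2)&&(\tfrac12\le r\le1),\\
    U(r)&\le M(q(r/2)+q(r)+0.085)&&(1\le r\le2).
\end{align*}
The function $q(r)+q(2r)$ decreases with $d$. For $d=30$ it is convex on
$[0.61,0.815]$, and its values at $0.61$, $\frac23$, $0.78$, $0.815$
are below $0.575$, $0.3692$, $0.458$, $0.571$. Hence $U<0.94<U^*$
outside $(0.78,1.22)$. Also
$Y(x_0)/Y_0(x_0)=e^{\gamma(2/3)}U(\frac23)\le0.813$.

\emph{The middle range.} It now suffices to show that $(U^*-U)/q$ is
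convex on $[0.78,1.22]$. Put $\mathcal Lf:=r^2q\,(f/q)''/d$ and
$a:=\sqrt d(r-1)$. By \eqref{psi},
\[
    \mathcal LU^*=U^*\bigl((a+r\psi'/\sqrt d)^2+1+r^2\psi''/d\bigr)
    \ge0.87(1+a^2).
\]
On the other hand, $\mathcal LU=dr^2\sum_t\mu_t(\lambda_t-1)^2q(\lambda_tr)$.

For $\lambda\ge2$ and $\lambda\le\frac12$, the monotonicity used above
persists with the extra factor $(\lambda-1)^2$, because
$d(r-\frac12)\ge2$ and $d(2-r)\ge4$. So the terms with $t\ge2L$ and
$t\le L/2$ contribute to $\mathcal LU/(1+a^2)$ at most
\[
    \frac{Mdr^2q(2r)}{1+a^2}\qquad\text{and}\qquad
    \frac{Mdr^2q(r/2)}{4(1+a^2)}.
\]
With $M$ replaced by $1.417$, both bounds decrease with $d$. For $d=30$
the first decreases and the second increases with $r$. Their sum is at
most $0.332+0.033$ for $r\le1$, and $0.005+0.283$ for $r\ge1$.

For the other terms put $b:=\sqrt d(\lambda_tr-1)$. Then
\[
    dr^2(\lambda_t-1)^2=(b-a)^2\le(1+a^2)(1+b^2),\qquad
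    (1+b^2)\,q(1+b/\sqrt d)\le1.31.
\]
In the last inequality the worst case is $d=30$,
$b/\sqrt d=(1+\sqrt{31})/30$. If $r\le1$ and $t<L$, then $b<a\le0$, and
we have the better bound $(b-a)^2q(\lambda_tr)\le b^2e^{-b^2/2}\le0.74$.
Altogether, $\mathcal LU/(1+a^2)$ is at most
\[
    0.365+M(1.31\cdot0.2+0.74\cdot0.085)\qquad\text{or}\qquad
    0.288+1.31\cdot0.285M.
\]
Both numbers are below $0.83$. \qed

\paragraph{Proof of Proposition~\ref{ref}. IV. Counting signs.} Let
$f:=e^x(Y^2-Y_0^2F)$, $v_j:=u_j(x_0)-u^*_j(x_0)$ and
\[
    J(t):=\int_0^t\frac{y^{d-1}}{(d-1)!}f(x_0+y)\dd y.
\]
Then $v_0=\rho+J(\infty)$. For $t\ge x_1-x_0$, discarding $\rho$ and
$Y^2$ and using \eqref{kappa} gives
\[
    \frac{J(t)}{e^{x_0}Y_0(x_0)}\le
    \frac{Y(x_0)}{Y_0(x_0)}-1-\eta(0)+\EE\bigl[|F(\log B)|;\,B\le b\bigr],
\]
where $b:=0.418\ge(x_0/x_1)e^{h(x_1-x_0)/2}\ge w_0/w(x_1)$. The first
three terms sum to at most $-0.177$; in particular $v_0<0$. Inserting
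the factor $(1-2t)/(1-2b)$ in the beta integral yields
\[
    \mathbb P(B\le b)\le\frac{(4b(1-b))^d}{2\sqrt{\pi d}\,(1-2b)}<0.14.
\]
So the last term is at most $0.14+0.014\,\EE B^{-1}<0.17$, and $J<0$ on
$[x_1-x_0,\infty)$. By Lemma~\ref{bump}, on $[0,x_1-x_0]$ the function
$J$ first decreases, then possibly increases, and then decreases.
Hence $\{J>0\}$ is empty or an interval $(t_1,t_2)$ with
$0<t_1<t_2<\infty$.

We finish as in Laguerre's rule of signs. For $1\le j<d$, integration
by parts shows that $v_j$ is a positive multiple of
$I_j:=\int_0^\infty t^{-j-1}J(t)\dd t$. If $J\le0$, no $v_j$ is
positive. Otherwise, given $1\le i<j<l<d$, there are
$\alpha,\alpha'>0$ such that $t^{-j}-\alpha t^{-i}-\alpha't^{-l}$ is
positive exactly on $(t_1,t_2)$. Thus $I_j\ge\alpha I_i+\alpha'I_l$, and
the positive $v_j$ are consecutive. So $N(\bv)\le2$, and
Proposition~\ref{ref} is proved. \qed

\begin{prop}\label{away}
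For $d\ge30$ we have $\one\notin\Omega$. For every limit solution,
$\bH-\one$ is always regular, with $N(\bH-\one)=2$.
\end{prop}
\pf Linearize \eqref{aut} at $\one$. By Lemma~\ref{roots}, a nonzero
solution that is bounded on $[0,\infty)$ is dominated by a single mode
$\Re(ce^{s_k\tau}\mathbf e)$ with $k\ge2$, where
$e_j=\prod_{0\le i<j}(1+s_k/(d+i))$. The arguments of the $e_j$
increase, in steps of at most $\pi$, by $2\pi k$ around the cycle. So
this solution has $2k\ge4$ sign changes at some time.

The solutions with $|\bv(0)|=1$ and $N\le2$ on $[0,\infty)$ are
therefore unbounded. They form a compact set, so there is an $A$ such
that each exceeds norm $3$ somewhere on $[1,A]$. Let
$\mathbf V:=\bG-\bG^*$. If $\tau$ is large and $|\mathbf V(\tau)|$ is
small, then $|\mathbf V|\ge2|\mathbf V(\tau)|$ somewhere on
$[\tau+1,\tau+A]$. Otherwise a limit of
$\mathbf V(\tau+\cdot)/|\mathbf V(\tau)|$ would contradict the choice of
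$A$. As $\log|\mathbf V|$ is Lipschitz, $\liminf|\mathbf V|>0$. Thus
$\one\notin\Omega$. The rest follows from the lower semicontinuity of
$N$, Lemma~\ref{order}(a) and (F1). \qed

\section{Periodic fluctuations}\label{sec:per}

We now prove Theorem~\ref{thm2}, which also completes the proof of
Theorem~\ref{thm1}. Let $d\ge30$. For a limit solution, $H_j-1$ cannot
keep one sign on $\mathbb R$, since all components would then share it.
By compactness and Proposition~\ref{away}, its zeros are simple, with
gaps bounded above and below.

\paragraph{Reduction to the plane.}

\begin{lmm}\label{plane}
The map $\bH\mapsto(H_0,\dot H_0)$ is injective on $\Omega$.
\end{lmm}
\pf By (F1) and Lemma~\ref{order}(a), it suffices to show that
$N(\bH-\tilde\bH)\le2$ at all times for distinct limit solutions.

First let $\bH$ have least period $T$. Its Jordan curves
$(H_j,\dot H_j)$ surround $(1,0)$. Call $\mathbf c$ \emph{interior} if
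they surround the points $(c_j,(d+j)(c_{j+1}-c_j))$, where $c_d:=c_0^2$.
At a critical point of $H_j$ we have $\ddot H_j=(d+j)\dot H_{j+1}$. So
we can choose maximal intervals of increase $(a_j,b_j)$ of $H_j$,
$0\le j\le d$, with
\[
    a_{j+1}<a_j<b_{j+1}<b_j<a_{j+1}+T.
\]
For interior $\mathbf c$, let $H_j(t_j)=c_j$ with $t_j\in(a_j,b_j)$. Then
$H_{j+1}>c_{j+1}$ at $t_j$, and $H_{j+1}<c_{j+1}$ when $H_j$ falls
through $c_j$. So $0<t_j-t_{j+1}<T$, and the set where $H_j<c_j$ and
$H_{j+1}>c_{j+1}$ is $(t_{j+1},t_j)$ modulo $T$. The mean of
$N(\bH-\mathbf c)$ is therefore $2(t_0-t_d)/T=2(a_0-a_d)/T$. This is
also the mean of $N(\dot\bH)$, and $\mathbf c=\one$ shows that it
equals $2$.

Differences of distinct periodic limit solutions are always regular.
For two points on one orbit, continuity gives $N=N(\dot\bH)=2$. For two
different orbits, the Jordan curves are disjoint and hence nested. The
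order of nesting is the same for all $j$, because $H_{j+1}$ is a linear
function of $(H_j,\dot H_j)$. So the points of one orbit are interior to
the other, and again $N=2$.

In general both $\alpha$-limit sets are periodic orbits, by (F2). If
$\bH-\tilde\bH$ does not tend to $0$ at $-\infty$, it accumulates there
at a regular vector with $N=2$, and (F1) gives $N\le2$ throughout. If
it tends to $0$, apply this to $\bH-\tilde\bH(\cdot+a)$ and let
$a\to0$. \qed

\paragraph{The limit set is one cycle.} Let $\tau_n$ be the successive
times at which $G_0$ rises through $1$. Let $\mathcal P$ be the return
map of \eqref{aut} to $\Sigma:=\{H_0=1<H_1\}$, defined near
$\Omega\cap\Sigma$. The points $\bG(\tau_n)$ have limit set
$\Omega\cap\Sigma$, and
\begin{align}\label{return}
    \bG(\tau_{n+1})=\mathcal P(\bG(\tau_n))+O(e^{-\tau_n}).
\end{align}
Parametrize $\Omega\cap\Sigma$ by $a=\dot H_0$. By Lemma~\ref{plane} the
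projected orbits, which wind around $(1,0)$, do not cross. So
$\mathcal P$ is increasing. Suppose that $\mathcal P(a)>a$. Then, for a
small $\ve$ and all large $n$, $\dot G_0(\tau_n)\ge a-\ve$ implies
$\dot G_0(\tau_{n+1})\ge a+\ve$, and $a$ is not a limit point. The case
$\mathcal P(a)<a$ is symmetric. So $\mathcal P$ fixes $\Omega\cap\Sigma$
pointwise, and by \eqref{return} this set is a point or an arc.

A periodic limit solution has at most two Floquet multipliers of
modulus $1$, counted with multiplicity. To see this, let $X$ be the
corresponding real space of solutions of the variational equation. Its
nonzero almost periodic elements are regular, and by continuity they
share one value of $N$. Any other nonzero element, divided by a power
of $\tau$, is asymptotic to one of these at both ends. By (F1) it is
regular too. So $\bv\mapsto(v_0(0),v_1(0))$ is injective on $X$.

We exclude an arc by the argument of Hale and Raugel \cite{HR}. At an
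inner point of the arc, $D\mathcal P$ has the simple eigenvalue $1$ and
no other eigenvalue of modulus $1$. By the implicit function theorem
the arc is smooth there. Choose coordinates $(a,\zeta)$ in which it is
$\{\zeta=0\}$. In a small neighborhood, \eqref{return} reads
\[
    a_{n+1}-a_n=O(|\zeta_n|+e^{-\tau_n}),\qquad
    \zeta_{n+1}=\mathbf A\zeta_n+O(\ve|\zeta_n|+e^{-\tau_n}),
\]
with $\mathbf A$ hyperbolic and $\ve$ small. Over a stay
$n_0\le n\le n_1$ in this neighborhood,
\[
    \sum|\zeta_n|=O(|\zeta_{n_0}|+|\zeta_{n_1}|+e^{-\tau_{n_0}})=o(1)
    \qquad(n_0\to\infty).
\]
So $a_n$ moves by $o(1)$ during a stay, and the sequence converges to
the inner point. This is a contradiction.

Hence $\Omega$ is the orbit of one solution $\bH$, of least period
$T=2\pi/\omega$. We take $\bH(0)\in\Sigma$. Then $\tau_{n+1}-\tau_n\to T$.
Define $\sigma$ by $\sigma(\tau_n)=nT$ and linear interpolation. Then
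$G_0(\tau+\cdot)-H_0(\sigma(\tau)+\cdot)\to0$ locally uniformly, and by
Vitali's theorem this also holds in the strip. So \eqref{transfer}
gives $g_n=\Psi(\sigma(\log n))+o(1)$, where
\[
    \Psi(\tau):=\sum_l\frac{\Gamma(d)}{\Gamma(d+il\omega)}
    h_le^{il\omega\tau},\qquad H_0(\tau)=\sum_lh_le^{il\omega\tau}.
\]
The function $\Psi$ is nonnegative, has least period $T$, and is
analytic because the strip has half-width greater than $\pi/2$. It takes
values on both sides of $1$, since $H_0$ does and
\[
    H_0(\tau)=\frac1{\Gamma(d)}\int_0^\infty
    y^{d-1}e^{-y}\Psi(\tau+\log y)\dd y.
\]
Finally, \eqref{pn} and Fatou's lemma give
$\Psi(\tau)\ge\EE[\Psi(\tau+\log B)\Psi(\tau+\log(1-B))]>0$. This proves
the first assertion of Theorem~\ref{thm2}.

\paragraph{Large $d$. I. The shape of the cycle.} From now on $o(1)$
and $O(\cdot)$ refer to $d\to\infty$ and are uniform in the other
variables. We view $\beta$ as a measure. By Lemma~\ref{mass} and
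\eqref{decay}, the imperfect trees with at most $4d$ leaves have
exponentially small total weight. For $t\ge d/4$ we have
$\mu_t=(1+o(1))M\beta_t$. So by \eqref{U}, every interval $[t,2t]$ has
mass $O(\sqrt d)$, and every interval $[t,t+O(t/d^2)]$ with $t\ge d/4$
has mass at most $1+o(1)$. In particular, the pairs in \eqref{W} with
$\max(a/b,b/a)>1.1$ contribute $O(e^{-cd})$ to any interval $[t,2t]$.

Let $L_0\in[d,2d)$ be a power of $2$ and $L_{-1}:=L_0/2$. Given $L_k$, put
\[
    J_k:=[0.7L_k,1.42L_k],\qquad Z_k:=\sum_{t\in J_k}\beta_t,\qquad
    V_k:=\sum_{t\in J_k}\beta_t(t/L_k-1)^2.
\]
For $k\ge0$ let $L_{k+1}$ be twice the mean of $\beta$ on $J_k$ if
$Z_k\ge\frac14$, and $2L_k$ otherwise. We claim that
$V_k\le\ve:=d^{-10}$ for all $k$. This holds for $k=-1,0$. Assume it up
to $k$. By Chebyshev's inequality, all but $d^{-6}$ of the mass of $J_k$
lies within $L_k/d^2$ of $L_k$. So $Z_k\le1+o(1)$, and also
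$L_{k+1}/L_k=2+O(d^{-5})$. The interval $[0.66L_k,0.8L_k]$ has mass
$O(\ve)$. So has $[1.29L_k,1.5L_k]$, where \eqref{W} is used for the
part beyond $J_k$. A pair of ratio at most $1.1$ with sum in $J_{k+1}$
lies in one of these two intervals or in $J_k$. As $W\le1$, and
$W=1-o(1)$ on pairs within $L_k/d^2$ of $L_k$, we get
\[
    V_{k+1}\le(\tfrac12+o(1))V_k+O(\ve^2)\le\ve,\qquad
    Z_{k+1}=Z_k^2+o(1).
\]
This proves the claim. By \eqref{U},
\[
    G_0=\sqrt2\sum_kZ_k\,q(L_kx/d)+o(1)
\]
for all small $x$. If some $Z_k$ were bounded away from $1$ from below,
the later ones would eventually stay under $\frac14$. Then $H_0<1$
everywhere, which is impossible. So $Z_k=1+o(1)$ for all $k$.

Since $H_0$ rises through $1$ once per period, it follows that
$T=\log2+o(d^{-1/2})$. After placing a maximum at $0$, we have
\[
    H_0(\tau)=\varphi(\sqrt d\,\tau)+o(1)\quad(|\tau|\le T/2),\qquad
    \varphi(t):=\sqrt2\,e^{-t^2/2}.
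\]

\paragraph{Large $d$. II. Hyperbolicity.} Suppose that $\dim X=2$ for
infinitely many $d$. Then the equation $v(\tau)=2\EE[(H_0v)(\tau+\log B)]$
has a solution, not proportional to $\dot H_0$, with
\[
    v(\tau+T)=\pm v(\tau)+\alpha\dot H_0(\tau)/\sqrt d.
\]
Subtract a multiple of $\dot H_0$ and rescale, so that $v(d^{-1/2})=0$
and $|\alpha|+\max_{|\tau|\le T/2}|v|=1$. The variable
$\sqrt d(\log B+T)$ has a unimodal density of bounded height, and tends
in law to a centered normal variable $Z$ of variance $\frac12$. So
$v(t/\sqrt d)$ and $d^{-1/2}\dot H_0(t/\sqrt d)$ are bounded and
equicontinuous on compact sets. A subsequential limit is bounded and
satisfies
\[
    \mathcal Mv=\pm v+\alpha\varphi',\qquad v(1)=0,\qquad
    \mathcal Mv(t):=2\EE[(\varphi v)(t+Z)].
\]
The operator $\mathcal M$ is self-adjoint on $L^2(\varphi\dd t)$. It
maps $t^i\varphi$ to $2^{1-i}t^i\varphi$ plus terms of lower degree, and
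these functions span a dense subspace. So its eigenvalues are
$2,1,\frac12,\dots$, all simple, and $\mathcal M\varphi'=\varphi'$. This
forces $v=0$ and $\alpha=0$ in the limit. But then $H_0v\to0$ uniformly
on bounded intervals, and so does $v$, contrary to the normalization.

Thus for large $d$ the fixed point in \eqref{return} is hyperbolic, and
$\bG(\tau_n)$ and $\tau_{n+1}-\tau_n$ converge exponentially. After a
shift of $\bH$, the difference $G_0-H_0$ is exponentially small. The
two-constants theorem and \eqref{transfer} give
$g_n=\Psi(\log n)+O(n^{-\delta})$. This completes the proof of
Theorem~\ref{thm2}. \qed

\section{Conclusions}

The expansion for two random BSTs extends to twenty-nine trees and no
further. Beyond that, the preference of identical trees for balanced
shapes remains visible at every size. The example also shows that, for
a DE of order greater than two, a convergent psi-series need not
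describe even the leading term of the solution under study.

Two questions remain. We expect the cycle to be hyperbolic for every
$d\ge30$, which would remove $\sigma$ from Theorem~\ref{thm2} in the
finitely many cases not covered here. We also have not shown that the
nonreal exponents in \eqref{expansion} occur with nonzero coefficients.

\section*{Appendix}

\subsection*{A1. The first thirty-two weights}

Let $d=30$. The recurrence $\bar\beta_1=1$,
$\bar\beta_t=\sum_{a+b=t}\bar W(a,b)\bar\beta_a\bar\beta_b$ gives the
following upper bounds for $10^4\bar\beta_t$.
\begin{center}\small
\begin{tabular}{|c|cccc|ccccccc|}\hline
$t$&3&5&6&7&9&10&11&12&13&14&15\\\hline
&46&18&213&43&23&104&7&375&8&215&74\\\hline
\end{tabular}

\medskip
\begin{tabular}{|c|ccccccccccccccc|}\hline
$t$&17&18&19&20&21&22&23&24&25&26&27&28&29&30&31\\\hline
&42&140&7&203&4&43&8&486&6&52&9&397&15&378&145\\\hline
\end{tabular}
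\end{center}
The three groups sum to $320$, $806$ and $1935$. Also
$\sum_{k\le5}(\bar\beta_{2^k}-1)<0.001$. This proves Lemma~\ref{mass}
for $d=30$, and by monotonicity in $d$ for $m=0$.

\subsection*{A2. Estimates for the roots}

Let $30+14m\le d\le43+14m$. We show that the roots of \eqref{Q} satisfy
$|Q'(s)|\ge1.24$ and
\[
    \sum_s\varpi(s)\le7.25\bigl(\tfrac43\bigr)^m,\quad
    \sum_{\Re s>-1}\varpi(s)\le\tfrac43+2m,\quad
    \sum_{\Re s>-1}\varpi(s)|s|^2\le\tfrac13+(3+12m)d.
\]
Put $a:=(3d-1)/2$, $\zeta:=s+a$, $\zeta_0:=a+1$ and $e_j:=j-a$ for
$d\le j<2d$. The $e_j$ are symmetric about $0$, with $|e_j|<\zeta_0/3$
and $\sum e_j^2<d^3/12$. At a root,
$\prod|\zeta^2-e_j^2|=\prod(\zeta_0^2-e_j^2)$, so
$\frac79\zeta_0^2\le|\zeta|^2\le\zeta_0^2$. Throughout this annulus,
\[
    \Bigl|\zeta\frac{Q'(s)}{Q(s)}-d\Bigr|
    =\Bigl|\sum_j\frac{e_j^2}{\zeta^2-e_j^2}\Bigr|\le\frac d{18}.
\]
Hence $|Q'(s)|\ge17d/(9\zeta_0)\ge1.24$ at the roots. Integration along
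the circle through $s_k+a$ gives
$\alpha:=\arg(s_k+a)\ge\frac{18}{19}\cdot\frac{2\pi k}d$. For $k\ge1$,
the number $z_k:=1-\Re s_k$ is at least $\zeta_0\min(1,1-\cos\alpha)$.
Thus
\[
    \frac1{z_k}\le\frac1{\zeta_0}\Bigl(\frac2{\alpha^2}+1\Bigr)
    \le\frac d{26.5k^2}+\frac2{3d}.
\]
Now $\varpi(s_0)=\frac13$, $\varpi(s_1)\le\frac12$ and
$\varpi(s_k)\le\min(1,2/z_k)$. Using the last bound with $1$ for $k=2$
and $2/z_k$ for $k\ge3$, we get $\sum\varpi\le\frac{14}3+0.06d$. This
gives the first estimate. The other two follow because $z_k>2$ for
$k\ge m+2$, and $|s_k|^2\le(3d-1)z_k+1$.

\end{document}
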